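\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\snorm}[1]{\lVert #1\rVert_{[-1,1]}}
\newcommand{\Ki}{K_{\mathrm i}}
\newcommand{\sgnset}{\{-1,1\}}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\title{Erd\H{o}s's Robust Polynomial Interpolation Problem:\\ the Sharp Degree Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

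\begin{document}
\maketitle

\begin{abstract}
We find the asymptotically exact degree surplus at which Erd\H{o}s's
robust interpolation obstruction breaks down. For $C>0$ and $0\le\rho<1$,
let $H=C/(1-\rho)$ and $\delta=e^{-\pi H/2}$. Fix $0<a<8e^\gamma/\pi$,
where $\gamma$ is Euler's constant. If $H$ and $\delta n$ are large, then
any $n$ nodes in $[-1,1]$ carry signs with the following property. Every
polynomial of degree at most $(1+a\delta)n$ that is bounded by $C$ misses
more than $b\delta n$ of them by more than $\rho$, where $b>0$ depends
only on $a$. The constant $8e^\gamma/\pi$ cannot be increased. The orders
of the error count and of the threshold for $n$ are also best possible.
It follows that the least constant for interpolation at $n$ nodes by
polynomials of degree $n+r$ is
$\frac2\pi(\log\frac nr+\gamma+\log\frac8\pi)+o(1)$ as $r$ and $n/r$ tend
to infinity. We obtain the corresponding formula for Bernstein spaces
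near the critical density.
\end{abstract}

\noindent\textbf{Keywords:} polynomial interpolation, Erd\H{o}s problem,
Lebesgue constants, Christoffel functions, Bernstein spaces

\section{Introduction}\label{sec:intro}

Let $\snorm{P}$ denote the maximum of $|P|$ on $[-1,1]$. The following
statement of Erd\H{o}s \cite[p.~72]{Erdos1968} is known as Erd\H{o}s
Problem~1133.

\begin{problem}[Robust interpolation]\label{prob:erdos}
Given $C>0$, find $\epsilon>0$ with the following property. If $n$ is
large, then any $n$ nodes $x_i\in[-1,1]$ admit data $y_i\in[-1,1]$ such
that
\[
 \deg P<(1+\epsilon)n,\quad \#\{i:P(x_i)=y_i\}\ge(1-\epsilon)n
 \quad\Longrightarrow\quad\snorm{P}>C.
\]
\end{problem}

The closest earlier work is that of Yang \cite{Yang}. It builds on a
qualitative solution in an unsigned draft cited there, and on estimates
of Olevskii and Ulanovskii \cite{OU} for Bernstein spaces. Yang allows a
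tolerance $\rho$ in the data. With $H=C/(1-\rho)$, the main theorem of
\cite{Yang} gives $\epsilon\ge e^{-A(1+H)}$ for $n\ge e^{A(1+H)}$, where
$A$ is an unspecified constant. For Chebyshev--Lobatto nodes, the same
paper places the best $\epsilon$ between constant multiples of
$H^{-1}e^{-\pi H/2}$ and $e^{-\pi H/2}$. It leaves open the exponent for
arbitrary nodes, the prefactor, the threshold for $n$, and the relation
between the degree surplus and the number of errors.

For Lagrange interpolation, where there is no surplus and no error, the
corresponding questions are classical. Erd\H{o}s \cite{Erdos1961} proved
that every Lebesgue constant is at least $\frac2\pi\log n-O(1)$.
V\'ertesi \cite{Vertesi} found the minimum to be
$\frac2\pi(\log n+\gamma+\log\frac4\pi)+o(1)$. De Boor and Pinkus
\cite{dBP} showed that equidistant nodes are optimal in the trigonometric
case, and Tao \cite{Tao} recently localized Erd\H{o}s's bound to
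subintervals. Lower bounds for linear interpolation operators with surplus
degree go back to Shekhtman \cite{Shekhtman} and Szabados \cite{Szabados}.
In Problem~\ref{prob:erdos}, the polynomial and its exceptional set may
both depend on the data in an arbitrary way.

We determine the critical degree surplus for arbitrary nodes to the
precision of V\'ertesi's theorem. It equals
\[
 \Bigl(\frac{8e^\gamma}{\pi}+o(1)\Bigr)e^{-\pi H/2}\,n .
\]
Above this level, all bounded data on the Chebyshev--Lobatto grid can be
fitted without error. If the surplus is any fixed fraction of this level,
then every configuration carries signs that force at least a constant
times $e^{-\pi H/2}n$ errors. This holds as soon as $n$ exceeds a constant
times $e^{\pi H/2}$. In particular, the best $\epsilon$ in
Problem~\ref{prob:erdos} has order $e^{-\pi H/2}$. We do not find the
exact prefactor when the degree surplus and the error count are required
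to be equal; see Section~\ref{sec:remarks}.

We work in the angular variable, as in \cite{Yang}. Our signs alternate
except across a sparse set of test points near an arithmetic progression.
They extend to arbitrary nodes the periodic pattern used in
\cite[Section~6]{Yang}. A divided difference compares the data with the
values at the test points. To get the exact constant, we estimate
geometric means of the critical values of the nodal polynomial, use them
to select the test points, and average over translates of the
progression. To handle the exceptional set, we weight the divided
difference by the diagonal of a Christoffel--Darboux kernel. Making this
weight vanish at one point costs at most one unit of its mass, wherever
the point lies.

The results are stated in Section~\ref{sec:main}, and the obstruction is
proved in Sections~\ref{sec:nodal}--\ref{sec:global}.
Section~\ref{sec:upper} shows that it is sharp.
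Section~\ref{sec:consequences} gives the applications to interpolation
constants, and Section~\ref{sec:remarks} describes what remains open. Two
kernel computations are deferred to Appendices~\ref{app:grid}
and~\ref{app:cardinal}.

\section{Main results}\label{sec:main}

\subsection{Notation and conventions}

We follow the notation of \cite{Yang}. A configuration is a vector
$x\in[-1,1]^n$, with repetitions permitted. The class $\PP_D(C)$ consists
of the complex polynomials with $\deg P\le D$ and $\snorm{P}\le C$, and
\[
 E_\rho(P;x,y)=\#\{i:|P(x_i)-y_i|>\rho\}.
\]
The Chebyshev--Lobatto grid $x^{(n)}$ has the entries
$\cos(\pi j/(n-1))$, $0\le j\le n-1$. We write $\B_\sigma$ for the space
of entire functions of exponential type at most $\sigma$ that are bounded
on $\R$. For $C>0$ and $0\le\rho<1$, put
\[
 H=\frac C{1-\rho},\qquad \delta=e^{-\pi H/2},\qquad
 c_*=\frac{8e^\gamma}{\pi}=4.535\ldots.
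\]
Limits as $H\to\infty$ are uniform in $\rho$.

\subsection{The obstruction up to the critical degree}

\begin{theorem}[Sharp robust obstruction]\label{thm:main}
For every $0<a<c_*$ there are $b,B,H_0>0$, depending only on $a$, with
the following property. If $H\ge H_0$ and $n\ge B/\delta$, then every
$x\in[-1,1]^n$ admits $y\in\sgnset^n$ such that
\[
 E_\rho(P;x,y)>b\delta n\qquad
 \text{for all }P\in\PP_{(1+a\delta)n}(C).
\]
\end{theorem}

\begin{theorem}[Matching construction]\label{thm:upper}
For $H\ge\sqrt2$ there is an even integer $k_H$, with
$1/k_H=(c_*+o(1))\delta$ as $H\to\infty$, such that the following holds.
For all $n\ge2$ and $y\in[-1,1]^n$, some $P\in\PP_{(1+1/k_H)(n-1)}(C)$
satisfies $E_\rho(P;x^{(n)},y)=0$.
\end{theorem}

\subsection{The optimal parameters}

\begin{definition}
A pair $(\alpha,\beta)\in(0,\infty)\times(0,1)$ is \emph{admissible, with
threshold $n_0$}, if every configuration of $n\ge n_0$ nodes admits signs
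$y$ such that $E_\rho(P;x,y)>\beta n$ for all
$P\in\PP_{(1+\alpha)n}(C)$. Set
\begin{align*}
 \alpha_*(C,\rho)&=\sup\{\alpha:(\alpha,\beta)\text{ is admissible for some }\beta\},\\
 \epsilon_*(C,\rho)&=\sup\{\epsilon:(\epsilon,\epsilon)\text{ is admissible}\}.
\end{align*}
\end{definition}

\begin{theorem}[The degree threshold]\label{thm:threshold}
As $H\to\infty$,
\[
 \alpha_*(C,\rho)=\Bigl(\frac{8e^\gamma}{\pi}+o(1)\Bigr)e^{-\pi H/2}.
\]
\end{theorem}

The parameter $\epsilon_*$ is the one studied in \cite{Yang}. A single
value of $a$ in Theorem~\ref{thm:main} already gives its order.

\begin{corollary}\label{cor:diagonal}
There is an absolute constant $A$ such that, for all $C$ and $\rho$, the
pair $(\delta/A,\delta/A)$ is admissible with a threshold
$n_0\le A/\delta$. As $H\to\infty$, one has
$\epsilon_*(C,\rho)\le(c_*/2+o(1))\delta$, and every threshold of every
admissible pair is at least $(1/c_*+o(1))/\delta$.
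\end{corollary}

\section{The nodal polynomial}\label{sec:nodal}

\subsection{A finite form of the obstruction}

Theorem~\ref{thm:main} will follow from the next statement.

\begin{proposition}\label{prop:finite}
For every $\eta\in(0,1)$ there are $c_0,s_0,k_0>0$ with the following
property. Let $d,s\in\N$ satisfy $s\ge s_0$ and $k:=d/s\ge k_0$, and let
\begin{equation}\label{eq:H}
 H=\frac2\pi\log(c_*k)-\eta .
\end{equation}
Then every configuration of $n\ge d-(1-\eta)s$ nodes admits signs $y$
such that each real $P\in\PP_d(H)$ has $y_iP(x_i)<1$ for more than $c_0s$
indices.
\end{proposition}

We argue by contradiction. Until the proof is completed in
Section~\ref{sec:global}, $H$ is given by \eqref{eq:H}, and we fix a
configuration with the following property.
\begin{itemize}
\item[(F)] For every sign vector $y$, some real $P\in\PP_d(H)$ satisfies
$y_iP(x_i)\ge1$ for all but at most $c_0s$ indices.
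\end{itemize}
This property is inherited by subconfigurations.

The proof uses a small number $\tau$ with $1/\tau\in\N$, and a large
integer $J$. The parameters are chosen in the order
\[
 \eta,\qquad \tau,\qquad J,\qquad (c_0,s_0),\qquad k_0 .
\]
Constants implicit in $O(\cdot)$ depend only on $\eta$. The symbol $o(1)$
denotes a quantity that tends to zero as $k\to\infty$ for fixed
$\eta,\tau,J$, uniformly in everything else. Note that $H=O(\log k)$.

We use the variable $t\in[0,d]$ defined by $x=\cos(\pi t/d)$. A
\emph{cosine polynomial} is a polynomial in $\cos(\pi t/d)$. Those of
degree at most $d$ belong to $\B_\pi$. Fix an even Schwartz function
$\phi\ge0$ with integral one and spectrum in $[-1,1]$, and put
$\phi_\sigma(t)=\sigma\phi(\sigma t)$. For an absolute constant $A_0$,
\begin{equation}\label{eq:tail}
 \int_{|t|>R}\phi_\sigma(t)\,dt\le\frac{A_0}{\sigma R}.
\end{equation}

\begin{lemma}[Separation and density]\label{lem:density}
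In the variable $t$, the nodes include a set $\Lambda\subset(0,d)$ of $N$
points, at mutual distances at least $2/(\pi H)$, with
\begin{equation}\label{eq:N}
 d-(1-\eta/2)s\le N\le d .
\end{equation}
The set $\widetilde\Lambda=(\Lambda\cup-\Lambda)+2d\Z$ satisfies, for
every interval $I$,
\begin{equation}\label{eq:density}
 \#(\widetilde\Lambda\cap I)\le|I|+O\bigl(\sqrt{H|I|}+H\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Discard nodes, if necessary, so that $n\le d$. Order the nodes, apply (F)
to alternating signs, and put $f(t)=P(\cos(\pi t/d))$. Deleting one term
of a sequence destroys at most two sign changes. Hence there are at least
$n-2c_0s$ nodes along which $f$ alternates in sign and $|f|\ge1$. Remove
$0$ and $d$ if they occur, and call the remaining set $\Lambda$. Then
\eqref{eq:N} holds if $c_0\le\eta/8$ and $s_0\ge8/\eta$. Bernstein's
inequality $|f'|\le\pi H$ gives the separation.

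Let $I\subset[0,d]$ have length $L>0$. Put $R=\sqrt{HL}$ and
$\sigma=4A_0H/R$. Let $I^+$ be the $R$-neighbourhood of $I$, and define
\[
 \chi=\mathbf 1_{I^+}*\phi_\sigma,\qquad
 F(t)=\sum_{j\in\Z}(f\chi)\bigl(t+j(L+2R)\bigr).
\]
The translates of $\chi$ in this sum add up to one. By \eqref{eq:tail},
$|F-f|\le2H(1-\chi)\le1/2$ on $I$. Thus $F$ changes sign between
consecutive points of $\Lambda\cap I$. It is a trigonometric polynomial
of period $L+2R$ and type at most $\pi+\sigma$, so
\[
 \#(\Lambda\cap I)\le1+(L+2R)(1+\sigma/\pi)=L+O(\sqrt{HL}+H).
\]
A general interval is a union of intervals $[jd,(j+1)d]$, each containing
$N\le d$ points of $\widetilde\Lambda$, and of at most two shorter pieces
to which this bound applies.
\end{proof}

\subsection{Christoffel weights}

Put
\[
 \omega(t)=\prod_{\lambda\in\Lambda}
 \Bigl(\cos\frac{\pi t}d-\cos\frac{\pi\lambda}d\Bigr),
 \qquad m=\lfloor\eta s/8\rfloor .
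\]
We may assume that $2\le m\le N$, and we have $s=O(m)$. Let
$q_1,\dots,q_m$ be a basis of the real cosine polynomials of degree less
than $m$, orthonormal for the masses
$\sin(\pi\lambda/d)/|\omega'(\lambda)|$ on $\Lambda$. Define
\[
 \mathbf q=(q_1,\dots,q_m),\qquad u=\frac{\mathbf q}{|\mathbf q|},\qquad
 \Phi(t)=|\mathbf q(t)|^2\sin\frac{\pi t}d .
\]
The vector $\mathbf q$ never vanishes, because the constants lie in the
span of the $q_j$. For $\lambda\in\Lambda$ and
$t\in(0,d)\setminus\Lambda$, set
\[
 \mu_\lambda=\frac{\Phi(\lambda)}{|\omega'(\lambda)|},\qquad
 \nu(t)=\frac{\Phi(t)}{|\omega(t)|}.
\]
We regard $\mu$ as a measure on $\Lambda$. Let $v(I)$ be the length of
the spherical curve $u|_I$. Then
\begin{equation}\label{eq:mass}
 \mu(\Lambda)=m,\qquad v([0,d])\le\pi m .
\end{equation}
The first relation is orthonormality. For the second, Crofton's formula
states that the length of a curve on the unit sphere is $\pi$ times the
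mean number of its intersections with a random hyperplane through the
origin; see \cite{EK}. Here the intersections are zeros of a nonzero
cosine polynomial of degree less than $m$.

A \emph{cutoff} is a function $\theta(t)=|\Pi u(t)|^2$, where $\Pi$ is an
orthogonal projection of $\R^m$. Then $\theta|\mathbf q|^2$ is a cosine
polynomial of degree at most $2m-2$, and
\begin{equation}\label{eq:cutoff}
 0\le\theta\le1,\qquad
 \bigl|\sqrt{\theta(t)}-\sqrt{\theta(t')}\bigr|\le|u(t)-u(t')|,\qquad
 \sum_{\lambda\in\Lambda}(1-\theta(\lambda))\mu_\lambda=\dim\ker\Pi .
\end{equation}
The last identity again follows from orthonormality.

\subsection{Regular intervals and critical values}

Partition $[0,d)$ into $Js$ \emph{cells} of length $h=k/J$. Divide each
cell into \emph{subcells} of length $\tau^6h$. Divide each subcell into
\emph{blocks} of a common length $\ell\in[\sqrt k,2\sqrt k]$. All these
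intervals are half-open. A block $Q$ is \emph{regular} if
\begin{equation}\label{eq:regular}
 \#(\Lambda\cap Q)\ge(1-k^{-1/8})\ell
 \qquad\text{and}\qquad
 |\Phi'|\le k^{-3/4}\Phi\ \text{ on }Q .
\end{equation}
A cell is \emph{regular} if, in each of its subcells, the proportion of
irregular blocks is at most $k^{-1/20}$.

\begin{lemma}\label{lem:regular}
The number of irregular cells is $o(1)s$.
\end{lemma}

\begin{proof}
By \eqref{eq:density}, each block contains at most
$\ell(1+O(\sqrt H\,k^{-1/4}))$ nodes. By \eqref{eq:N}, the average number
is at least $\ell(1-1/k)$. So the first condition in \eqref{eq:regular}
fails for a proportion $O(\sqrt H\,k^{-1/8})$ of the blocks.

For the second condition, put $\zeta=e^{i\pi t/d}$ and factor
$|\Phi|=c\prod_j|1-z_j\zeta|$, with $|z_j|\le1$ and at most $4m$ factors.
Then
\[
 \frac{\Phi'}{\Phi}=\frac\pi{2d}\operatorname{Im}
 \sum_j\frac{1+z_j\zeta}{1-z_j\zeta}.
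\]
We use Kolmogorov's weak-type inequality \cite[Chapter~III]{Garnett}: if
$F$ is analytic with positive real part in the unit disc and $F(0)>0$,
then $|F|>y$ on a subset of the circle of measure $O(F(0)/y)$. It shows
that $\{t\in[0,d]:|\Phi'|>k^{-3/4}\Phi\}$ has measure $O(mk^{3/4})$. This
set has $O(m)$ components, since $\Phi'\pm k^{-3/4}\Phi$ are nonzero
trigonometric polynomials of degree less than $2m$. It therefore meets a
proportion $O(k^{-1/4})$ of the blocks.

In total, a proportion $O(k^{-1/10})$ of the blocks is irregular. By
Markov's inequality there are $O(k^{-1/20}\tau^{-6}Js)$ irregular cells.
\end{proof}

For $\sin\pi t$, the critical values have $1/\pi$ times the modulus of
the slopes at the zeros. The next lemma shows that, in geometric mean, a
regular block cannot do appreciably worse. Its proof uses the invariance
of harmonic measure that underlies Boole's identity and L\"owner's lemma.

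\begin{lemma}[Critical values]\label{lem:critical}
Let $\lambda_0<\dots<\lambda_M$ be the points of $\Lambda$ in a regular
block, and let $t_i$ maximize $|\omega|$ on $[\lambda_{i-1},\lambda_i]$.
Then
\[
 \prod_{i=1}^M\nu(t_i)\le\bigl(\pi+O(k^{-1/20})\bigr)^M
 \prod_{i=1}^M\sqrt{\mu_{\lambda_{i-1}}\mu_{\lambda_i}} .
\]
\end{lemma}

\begin{proof}
Put $Y=k^{1/8}$, $Q=[\lambda_0,\lambda_M]$, $F(x)=\min\{|x|,Y\}$, and
\[
 G(z)=\frac{\omega'(z)}{\omega(z)}
 =\sum_{\lambda\in\widetilde\Lambda}\frac1{z-\lambda},
\]
with symmetric summation. We estimate $\int_QF\circ G$ from both sides.
Note that $M$ is comparable to $\sqrt k$.

\smallskip\noindent\emph{Step 1: a lower bound.}
Let $\mathsf P(x)=Y/(\pi(x^2+Y^2))$ and
$D(x)=\sum_{\lambda\in\widetilde\Lambda}\mathsf P(x-\lambda)$, so that
$\operatorname{Im}G(x+iY)=-\pi D(x)$. Integration by parts and
\eqref{eq:density} give
\[
 D(x)=\int_0^\infty\#\bigl(\widetilde\Lambda\cap[x-r,x+r]\bigr)\,
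 |\mathsf P'(r)|\,dr\le1+O(\sqrt{H/Y}).
\]
Let $\widetilde F$ be the Poisson extension of $F$ to the lower
half-plane. Since $G$ maps the upper half-plane into the lower one,
$\widetilde F\circ G$ is bounded and harmonic there. It is therefore the
Poisson integral of $F\circ G$. The function $Y-F$ and the Poisson kernel
are even and nonincreasing in $|x|$. So, for real $x$ and $\xi>0$,
\[
 \widetilde F(x-i\xi)\ge\widetilde F(-i\xi)
 =\frac\xi\pi\log\Bigl(1+\frac{Y^2}{\xi^2}\Bigr)
  +\frac{2Y}\pi\arctan\frac\xi Y .
\]
Taking $\xi=\pi D(x)$, we obtain
\[
 \bigl(\mathsf P*(F\circ G)\bigr)(x)
 \ge2D(x)\Bigl(\log\frac Y\pi+1-O(\sqrt{H/Y})\Bigr).
\]
We integrate this over $Q$. We have
$|\mathsf P*\mathbf 1_Q-\mathbf 1_Q|
=O(Y/(Y+\operatorname{dist}(\cdot,\partial Q)))$, and the $L^1$ norm of
this difference is $O(Y\log k)$. Hence the left side integrates to
$\int_QF\circ G+O(Y^2\log k)$. By the separation of the nodes,
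$\int_QD\ge M-O(HY\log k)$. Consequently
\begin{equation}\label{eq:Glower}
 \frac12\int_QF\circ G\ge M\Bigl(\log\frac Y\pi+1-O(k^{-1/20})\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: an upper bound.}
Consider one gap $(\lambda,\lambda')$, with maximum point $t$ and length
$g\ge2/(\pi H)>2/Y$. The function $\log|\omega|$ is concave on the gap.
Use $F\le Y$ within $1/Y$ of the endpoints and $F\circ G\le|G|$
elsewhere. This gives
\[
 \int_\lambda^{\lambda'}F\circ G
 \le2+2\log|\omega(t)|-\log|\omega(\lambda+1/Y)\,\omega(\lambda'-1/Y)| .
\]
The function $\log|\omega(x)/((x-\lambda)(\lambda'-x))|$ is also concave
on $[\lambda,\lambda']$. The sum of its values at $\lambda+1/Y$ and
$\lambda'-1/Y$ is thus at least the sum of its endpoint values. That is,
\[
 |\omega(\lambda+1/Y)\,\omega(\lambda'-1/Y)|
 \ge|\omega'(\lambda)\omega'(\lambda')|\,Y^{-2}\Bigl(1-\frac1{gY}\Bigr)^2 .
\]
Therefore
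\[
 \frac12\int_\lambda^{\lambda'}F\circ G\le\log Y+1+
 \log\frac{|\omega(t)|}{\sqrt{|\omega'(\lambda)\omega'(\lambda')|}}+O(H/Y).
\]
Sum over the gaps and compare with \eqref{eq:Glower}. The mean of the
last logarithm is at least $-\log\pi-O(k^{-1/20})$. By
\eqref{eq:regular}, $\log\Phi$ varies by $O(k^{-1/4})$ on the block, and
the lemma follows.
\end{proof}

\section{Selection of test points}\label{sec:local}

\subsection{A geometric-mean inequality}

For a cutoff $\theta$ and $t\notin\Lambda$, define the short-range sum
\[
 S_\theta(t)=\sum_{\lambda\in\Lambda,\ |\lambda-t|\le\tau^2h}
 \frac{\theta(\lambda)\mu_\lambda}{|t-\lambda|}.
\]
For $L\in\{h,\tau^6h\}$, put
\begin{equation}\label{eq:Delta}
 \Delta(L)=\pi H-2\log(4e^\gamma\tau^2L)
 =2\log\frac{2k}{\pi\tau^2L}-\pi\eta,\qquad \Delta=\Delta(h).
\end{equation}
The second equality is where the value of $c_*$ enters. Since $k/h=J$,
these quantities do not depend on $k$. We choose $J$ so large that
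\begin{equation}\label{eq:J}
 \tau^{-13}\le\Delta\le\tau J .
\end{equation}
We write $\GM$ for the geometric mean over the index $i$. It is
superadditive: $\GM(x_i+y_i)\ge\GM(x_i)+\GM(y_i)$ for positive sequences.

\begin{lemma}\label{lem:GM}
There is $A_1=A_1(\eta)$ with the following property. Let $I$ be a
regular cell or one of its subcells, and let $L=|I|$. There are
$M=(1+o(1))L$ points $t_i\notin\Lambda$ in the interior of $I$, with
\begin{equation}\label{eq:equi}
 t_i=\inf I+i+o(1)L\qquad(1\le i\le M),
\end{equation}
for which the following holds. If $R_1,\dots,R_M>0$ and
\begin{equation}\label{eq:R}
 \GM(R_i)\ge\frac{\mu(I)}L\Bigl(\Delta(L)+A_1\sqrt\tau\,(1+v(I))\Bigr),
\end{equation}
then there is an index $i$ such that, for every cutoff $\theta$,
\begin{equation}\label{eq:GMconclusion}
 H\theta(t_i)\nu(t_i)\le S_\theta(t_i)+R_i+\tau\mu(I)/L .
\end{equation}
\end{lemma}

\begin{proof}
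\emph{Step 1: the candidate points.}
Take all gaps of $\Lambda$ whose two endpoints lie in the same regular
block of $I$. Let $t_1<\dots<t_M$ be the maximum points of $|\omega|$ in
these gaps. Regularity and \eqref{eq:density} give
$M=(1+O(k^{-1/20}))L$. Let $\lambda_i$ be the left endpoint of the $i$th
gap for all $i$, or the right endpoint for all $i$. By
Lemma~\ref{lem:critical}, one of these two choices satisfies
\begin{equation}\label{eq:nuGM}
 \GM(\nu(t_i))\le\bigl(\pi+O(k^{-1/20})\bigr)g,
 \qquad g:=\GM(\mu_{\lambda_i})\le\frac{\mu(I)}M .
\end{equation}
The two cases are symmetric, so we assume that
$\lambda_1<t_1<\lambda_2<\dots<\lambda_M<t_M$. Applying
\eqref{eq:density} to the parts of $I$ on either side of $t_i$ proves
\eqref{eq:equi}. The same formula holds for $\lambda_i$.

\smallskip\noindent\emph{Step 2: coefficients valid for every cutoff.}
Put $r=\lfloor(1-\tau)\tau^2L\rfloor$. For $1-r\le j\le r$, pair $t_i$
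with $\lambda_{i+j}$, reading the index modulo $M$. If $1\le i+j\le M$,
set
\[
 X_{ij}=|t_i-\lambda_{i+j}|,\qquad
 X'_{ij}=\frac L\tau\,|u(t_i)-u(\lambda_{i+j})|^2 .
\]
In this case $X_{ij}\le\tau^2L\le\tau^2h$ by Step~1. By \eqref{eq:cutoff}
and the Cauchy--Schwarz inequality,
\[
 \theta(t_i)\le
 \Bigl(\sqrt{\theta(\lambda_{i+j})}+|u(t_i)-u(\lambda_{i+j})|\Bigr)^2
 \le\Bigl(\frac{\theta(\lambda_{i+j})}{X_{ij}}+\frac\tau L\Bigr)(X_{ij}+X'_{ij}).
\]
For the pairs that wrap around, set $X_{ij}=0$ and $X'_{ij}=L/\tau$, so
that $\theta(t_i)/(X_{ij}+X'_{ij})\le\tau/L$. For fixed $i$ the nodes
$\lambda_{i+j}$ are distinct. It follows that the numbers
\[
 Z_i=\sum_{j=1-r}^r\frac{\mu_{\lambda_{i+j}}}{X_{ij}+X'_{ij}}
\]
satisfy, for every cutoff,
\begin{equation}\label{eq:Zcutoff}
 \theta(t_i)Z_i\le S_\theta(t_i)+\tau\mu(I)/L .
\end{equation}

\smallskip\noindent\emph{Step 3: the geometric mean of $Z_i$.}
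Let $\vartheta=L^{-1}\sum_i(t_i-\lambda_i)\in(0,1)$. Glue the ends of $I$
to form a circle. For fixed $j$, consider the arcs from $t_i$ to
$\lambda_{i+j}$, taken forwards if $j\ge1$ and backwards otherwise. Their
total length is $|j-\vartheta|L$. They cover each point at most $|j|+1$
times, and $|j|$ of them wrap around. Hence
\[
 \frac1M\sum_iX_{ij}\le\xi_j:=\frac LM\bigl(|j-\vartheta|+\tau\bigr),
 \qquad
 \sum_i\sqrt{X'_{ij}}\le\sqrt{\frac L\tau}\,(|j|+1)(1+v(I)).
\]
We use the inequality $\log(x+y)\le x-1+2\sqrt y$ for $x,y\ge0$. For
$y\le4$ it follows from $\log z\le z-1$. For $y>4$ it follows from
$\log(x+y)\le x+2\log\sqrt y$. Apply it with $x=X_{ij}/\xi_j$ and
$y=X'_{ij}/\xi_j$, average over $i$, and use $e^{-z}\ge1-z$. This gives
\[
 \GM\Bigl(\frac1{X_{ij}+X'_{ij}}\Bigr)\ge\frac1{\xi_j}
 -\frac2M\sqrt{\frac L\tau}\,(1+v(I))\,\frac{|j|+1}{\xi_j^{3/2}} .
\]
Pairing $j$ with $1-j$ and using convexity, we find
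\[
 \sum_j\frac1{\xi_j}\ge\frac ML\sum_{j=1}^r\frac2{j-\frac12+\tau}
 \ge2\log(4e^\gamma\tau^2L)-O(\tau).
\]
Here we used $\sum_{j=1}^r(j-\frac12)^{-1}=\log(4e^\gamma r)+O(1/r)$ and
$M/L=1+O(k^{-1/20})$. Also
\[
 \sum_j(|j|+1)\xi_j^{-3/2}=O(\sqrt r+\tau^{-3/2})=O(\tau\sqrt L).
\]
For each $j$ the map $i\mapsto i+j$ is a permutation modulo $M$, so
$\GM(\mu_{\lambda_{i+j}})=g$. Superadditivity now yields
\[
 \GM(Z_i)\ge g\Bigl(2\log(4e^\gamma\tau^2L)-O\bigl(\sqrt\tau\,(1+v(I))\bigr)\Bigr).
\]
Combine this with \eqref{eq:Delta}, \eqref{eq:R} and \eqref{eq:nuGM}. If
$A_1$ is large enough, then
\[
 \GM(H\nu(t_i))\le\GM(Z_i)+\GM(R_i)\le\GM(Z_i+R_i).
\]
Thus $H\nu(t_i)\le Z_i+R_i$ for some $i$. Multiplying by
$\theta(t_i)\le1$ and using \eqref{eq:Zcutoff} proves
\eqref{eq:GMconclusion}.
\end{proof}

\subsection{Including the distant nodes}

The distant nodes will contribute a Lipschitz function $U(t)$. We need a
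test point that also captures the mean value of this contribution. For a
cell $I$, write
\[
 \overline U_I=\frac1h\int_IU,\qquad V_I=h\Lip(U|_I).
\]

\begin{lemma}\label{lem:select}
Let $I$ be a regular cell and let $U$ be a real Lipschitz function. There
is a point $t\notin\Lambda$ in the interior of $I$ such that, for every
cutoff $\theta$,
\begin{equation}\label{eq:select}
 U(t)+S_\theta(t)-H\theta(t)\nu(t)\ge\overline U_I-\Delta\frac{\mu(I)}h
 -O\Bigl(\sqrt\tau\,(1+v(I))\frac{\mu(I)}h+\tau^6V_I\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $V_I\le\tau^6\Delta\mu(I)/h$. With the points $t_i$ of
Lemma~\ref{lem:GM}, put
\[
 R_0=\frac{\mu(I)}h\bigl(\Delta+A_1\sqrt\tau\,(1+v(I))\bigr)+2\tau^6V_I,
 \qquad R_i=R_0+U(t_i)-\overline U_I .
\]
Then $|R_i-R_0|\le V_I\le\tau^6R_0$. By \eqref{eq:equi}, the mean of
$R_i-R_0$ is $o(1)V_I$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
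\[
 \GM(R_i)\ge R_0-o(1)V_I-V_I^2/R_0\ge R_0-2\tau^6V_I .
\]
So \eqref{eq:R} holds, and \eqref{eq:GMconclusion} gives
\eqref{eq:select}.

In the remaining case, \eqref{eq:J} gives $\mu(I)/h\le\tau^7V_I$. Apply
Lemma~\ref{lem:GM} to each subcell $I'$, with all $R_i$ equal to the
right side of \eqref{eq:R}. Since
$\Delta(\tau^6h)=\Delta+12\log(1/\tau)$, we obtain a point $t'\in I'$ at
which the left side of \eqref{eq:select} is, for every $\theta$, at least
\[
 U(t')-\frac{\mu(I')}{|I'|}
 \Bigl(\Delta+12\log\frac1\tau+A_1\sqrt\tau\,(1+v(I))+\tau\Bigr).
\]
Average this expression over the subcells. The mean of $U(t')$ is at
least $\overline U_I-\tau^6V_I$, and the mean of $\mu(I')/|I'|$ is
$\mu(I)/h$. Moreover $\log(1/\tau)\mu(I)/h\le\tau^6V_I$. The subcell for
which the expression is largest therefore supplies the required point.
\end{proof}

\section{From test points to polynomial errors}\label{sec:global}

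\subsection{Perturbed progressions}

For $0\le p<J$, let $\mathcal I_p$ be the family of cells
\[
 [jk+ph,\ jk+(p+1)h),\qquad 0\le j<s .
\]
These $J$ families partition the set of cells. Put
\[
 \kappa(x)=\frac\pi{k\,|\sin(\pi x/k)|}\qquad(0<|x|\le k/2).
\]

\begin{lemma}\label{lem:grid}
Let $t_j$ be an interior point of the $j$th cell of $\mathcal I_p$, and
let
\[
 \Omega(t)=\prod_{j=0}^{s-1}\Bigl(\cos\frac{\pi t}d-\cos\frac{\pi t_j}d\Bigr).
\]
There is a positive cosine polynomial $\psi$ of degree at most $\eta s/4$
such that $\Gamma=\psi/|\Omega|$ and $w_j=\psi(t_j)/|\Omega'(t_j)|$ have
the following properties.
\begin{enumerate}
\item[(i)] $\Gamma\ge c_1/k$ everywhere, where $c_1>0$ depends only on $\eta$.
\item[(ii)] If $J\le j<s-J$, then $w_j=1+O(1/J)$ and
\[
 \Gamma(t_j+x)=w_j\kappa(x)+O\Bigl(\frac1{Jk}\Bigr)\qquad(0<|x|\le k/2).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:grid}. The polynomial $\psi$ is a
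smoothed envelope of $|\Omega|$.

\subsection{Averaging over the progressions}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
\emph{Step 1: the long-range kernel.}
Let $\zeta$ be the even function that equals $0$ for $|x|\le\tau^2h$ and
for $|x|\ge k/2-h$, equals $1$ for $(1+\tau)\tau^2h\le|x|\le k/2-2h$, and
is linear in between. Put $\kappa_0=\zeta\kappa$, extended by zero. Since
$\int_x^{k/2}\kappa=\log\cot(\pi x/(2k))$, formulas \eqref{eq:Delta} and
\eqref{eq:J} give
\begin{equation}\label{eq:kappa}
 \int_\R\kappa_0=\Delta+\pi\eta+O(\tau),\qquad
 0\le\kappa_0=O\Bigl(\frac1{\tau^2h}\Bigr).
\end{equation}
Take $s_0>2J+4$, and define
\[
 \Lambda_0=\Lambda\cap[(J+1)k,\ d-(J+1)k],\qquad
 \Lambda_1=\Lambda\setminus\Lambda_0,\qquad
 U(t)=\sum_{\lambda\in\Lambda_0}\mu_\lambda\kappa_0(t-\lambda).
\]
We have $\kappa_0'=O(\tau^{-5}h^{-2})$ for $|x|\le h$. For $|x|>h$ we
have $\kappa_0'=O(x^{-2})$, with an extra term $O(1/(kh))$ on two
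intervals of length $h$. Summing over all cells, we get
\begin{equation}\label{eq:Usums}
 h\sum_I\overline U_I=\bigl(\Delta+\pi\eta+O(\tau)\bigr)\mu(\Lambda_0),
 \qquad h\sum_IV_I=O(\tau^{-5}m).
\end{equation}

\smallskip\noindent\emph{Step 2: the test points.}
Call a cell \emph{inner} if it lies in $[(J+2)k,\ d-(J+2)k]$. Call it
\emph{active} if it is inner and regular and $\mu(I)\le1$. Let $n_*$ be
the number of inner cells with $\mu(I)>1$. Let $n_p$ be the number of
inactive cells in $\mathcal I_p$. Using Lemma~\ref{lem:regular}, we have
\begin{equation}\label{eq:inactive}
 \sum_pn_p\le n_*+2J(J+2)+o(1)s,\qquad
 \sum_{I\text{ active}}\mu(I)\le\mu(\Lambda_0)-n_* .
\end{equation}
In an active cell, choose $t_I$ by Lemma~\ref{lem:select}, and let
$\mathcal E_I\ge0$ denote the error term in \eqref{eq:select}. Since
$\mu(I)\le1$, relations \eqref{eq:mass} and \eqref{eq:Usums} give
\begin{equation}\label{eq:errors}
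 h\sum_{I\text{ active}}\mathcal E_I
 =O\Bigl(\sqrt\tau\sum_I\bigl(\mu(I)+v(I)\bigr)+\tau m\Bigr)=O(\sqrt\tau\,m).
\end{equation}
In an inactive cell, choose an interior point $t_I\notin\Lambda$ with
$U(t_I)\ge\overline U_I$.

\smallskip\noindent\emph{Step 3: one progression.}
Fix $p$, and let $T=\{t_I:I\in\mathcal I_p\}$. Take $\Omega,\psi,\Gamma$
from Lemma~\ref{lem:grid}, and write $w_I$ for the weight at $t_I$.
Assign the signs
\[
 y_\lambda=\operatorname{sgn}\bigl(\omega'(\lambda)\Omega(\lambda)\bigr)
 \qquad(\lambda\in\Lambda).
\]
By (F), there is a real cosine polynomial $f$ of degree at most $d$, with
$|f|\le H$, such that $y_\lambda f(\lambda)\ge1$ apart from at most
$c_0s$ exceptional nodes. Consider the vectors $u(z)$, where $z$ is an
exceptional node or the test point of an inactive cell of $\mathcal I_p$.
Let $\Pi$ project onto their orthogonal complement. The cutoff
$\theta=|\Pi u|^2$ vanishes at all these points, and by \eqref{eq:cutoff},
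\begin{equation}\label{eq:lost}
 \sum_\lambda(1-\theta(\lambda))\mu_\lambda\le c_0s+n_p .
\end{equation}

The cosine polynomial $F=f\psi\,\theta|\mathbf q|^2$ has degree at most
$d+\eta s/2-2$. By \eqref{eq:N}, this is at most $N+s-2$. Its divided
difference over the $N+s$ points $\cos(\pi z/d)$, $z\in\Lambda\cup T$,
therefore vanishes. In the angular variable this reads
\[
 \sum_{z\in\Lambda\cup T}\frac{F(z)\sin(\pi z/d)}{(\omega\Omega)'(z)}=0 .
\]
Separating the nodes from the test points gives
\begin{equation}\label{eq:basic}
 \sum_{\lambda\in\Lambda}\theta(\lambda)\mu_\lambda\Gamma(\lambda)
 \le H\sum_{\substack{I\in\mathcal I_p\\ I\text{ active}}}w_I\,\theta(t_I)\nu(t_I).
\end{equation}

We bound the left side from below. On $\Lambda_1$ we use
Lemma~\ref{lem:grid}(i). A node $\lambda\in\Lambda_0$ is within $k/2-h$
of at most one point of $T$, and Lemma~\ref{lem:grid}(ii) applies to that
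point. Since $\kappa(x)\ge1/|x|$,
\[
 \Gamma(\lambda)\ge\sum_{I\in\mathcal I_p}w_I\Bigl(\kappa_0(t_I-\lambda)
 +\frac{\mathbf 1_{\{|t_I-\lambda|\le\tau^2h\}}}{|t_I-\lambda|}\Bigr)
 -O\Bigl(\frac1{Jk}\Bigr).
\]
In the terms involving $\kappa_0$ or $c_1/k$, replace $\theta(\lambda)$
by one. By \eqref{eq:kappa} and \eqref{eq:lost}, this costs
$O((c_0s+n_p)/(\tau^2h))$. For an active cell, all nodes occurring in
$S_\theta(t_I)$ belong to $\Lambda_0$. Thus \eqref{eq:basic} implies
\begin{equation}\label{eq:oneshift}
 \sum_{I\in\mathcal I_p}w_I\,\Xi_I+\frac{c_1}k\mu(\Lambda_1)
 \le O\Bigl(\frac{c_0s+n_p}{\tau^2h}+\frac m{Jk}\Bigr).
\end{equation}
Here $\Xi_I=U(t_I)\ge\overline U_I$ if $I$ is inactive. If $I$ is active,
then
\[
 \Xi_I=U(t_I)+S_\theta(t_I)-H\theta(t_I)\nu(t_I)
 \ge\overline U_I-\Delta\frac{\mu(I)}h-\mathcal E_I .
\]
The cutoff was chosen after $t_I$, but Lemma~\ref{lem:select} holds for
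all cutoffs at once. The cells not covered by Lemma~\ref{lem:grid}(ii)
are inactive, and $U$ vanishes on them. We may therefore take
$w_I=1+O(1/J)$ throughout \eqref{eq:oneshift}.

\smallskip\noindent\emph{Step 4: summation over $p$.}
Insert the lower bounds for $\Xi_I$ in \eqref{eq:oneshift}, multiply by
$h$, and sum over $0\le p<J$. Replacing the weights $w_I$ by one then
costs $O(\Delta m/J)=O(\tau m)$, by \eqref{eq:J}. Use $Jh=k$ and
\eqref{eq:Usums}--\eqref{eq:errors}. The terms $\Delta\mu(\Lambda_0)$
cancel, leaving
\[
 \pi\eta\,\mu(\Lambda_0)+c_1\mu(\Lambda_1)+\Delta n_*
 \le O(\sqrt\tau\,m)+O\Bigl(\tau^{-2}\bigl(n_*+Jc_0s+J^2+o(1)s\bigr)\Bigr).
\]
Since $\Delta\ge\tau^{-13}$, the term in $n_*$ on the right is absorbed
by the one on the left when $\tau$ is small. Divide by $m$, and recall
that $\mu(\Lambda)=m$ and $s=O(m)$. We arrive at
\[
 \min\{\pi\eta,c_1\}\le O(\sqrt\tau)
 +O\Bigl(\tau^{-2}\Bigl(Jc_0+\frac{J^2}{s_0}+o(1)\Bigr)\Bigr).
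\]
The left side and the implied constants depend only on $\eta$. Choose
$\tau$ small, then $J$ as in \eqref{eq:J}, then $c_0$ small and $s_0$
large, and finally $k_0$ large. The inequality fails, so (F) is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From now on $H=C/(1-\rho)$ again. Choose $\eta\in(0,1)$ so that
$a'=c_*e^{-\pi\eta/2}$ satisfies $(1-\eta)a'>a$. Put
\[
 d=\lfloor(1+a\delta)n\rfloor,\qquad s=\lfloor a'\delta n\rfloor .
\]
If $\delta n\ge B$ and $B$ is large, then $s\ge s_0$ and
$(1-\eta)s\ge a\delta n\ge d-n$. Also $k=d/s\ge1/(a'\delta)$. Hence
$k\ge k_0$ for $H\ge H_0$, and $\frac2\pi\log(c_*k)-\eta\ge H$.

Take the signs from Proposition~\ref{prop:finite}. If
$P\in\PP_{(1+a\delta)n}(C)$, the proposition applies to the real
polynomial that equals $\operatorname{Re}P/(1-\rho)$ on $\R$. So
$y_i\operatorname{Re}P(x_i)<1-\rho$ for more than $c_0s\ge c_0a\delta n$
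indices. At each of them $|P(x_i)-y_i|>\rho$. Take $b=c_0a$.
\end{proof}

\section{Sharpness on Chebyshev grids}\label{sec:upper}

\subsection{A de la Vall\'ee Poussin interpolant}

For even $k\ge2$, let
\[
 W_k=\frac1k\sum_{j=0}^{k-1}\csc\frac{\pi(j+1/2)}k .
\]
This sum is familiar from equidistant trigonometric interpolation
\cite{EZ}, and it appears as a lower bound in \cite[Section~6]{Yang}. We
have $W_2=\sqrt2$. By symmetry and the identity
$\int_0^{\pi/2}(\csc x-1/x)\,dx=\log(4/\pi)$,
\begin{equation}\label{eq:Wk}
 W_k=\frac2\pi\sum_{j=0}^{k/2-1}\frac1{j+1/2}+\frac2\pi\log\frac4\pi+O(1/k)
 =\frac2\pi\log(c_*k)+O(1/k).
\end{equation}

\begin{proposition}\label{prop:cardinal}
Let $k\ge2$ be even. Any data of modulus at most one on $\Z$ have an
interpolant in $\B_{\pi(1+1/k)}$ bounded by $W_k$ on $\R$. Any such data
on $x^{(n)}$, $n\ge2$, have an interpolant in $\PP_{(1+1/k)(n-1)}(W_k)$.
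\end{proposition}

The interpolant is the classical one of de la Vall\'ee Poussin type; see
\cite{OT} for its use at Chebyshev nodes. Appendix~\ref{app:cardinal}
contains the short computation of its norm.

\subsection{The optimal parameters}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $k_H$ be the largest even $k$ with $W_k\le H$. By \eqref{eq:Wk},
$1/k_H=(c_*+o(1))\delta$. Multiply the interpolant of
Proposition~\ref{prop:cardinal} by $1-\rho$. The product has norm at most
$C$, and its errors are at most $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold} and Corollary~\ref{cor:diagonal}]
For $H\ge\sqrt2$, every admissible pair satisfies
\begin{equation}\label{eq:line}
 \alpha+\beta<1/k_H .
\end{equation}
Indeed, suppose not. Place $n'=n-\lfloor\beta n\rfloor$ nodes on the grid
$x^{(n')}$ and the others anywhere. Theorem~\ref{thm:upper} fits all data
on this grid with degree at most $(1+1/k_H)(1-\beta)n\le(1+\alpha)n$. So
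there are at most $\beta n$ errors, contrary to admissibility.

Inequality \eqref{eq:line} gives the upper bounds for $\alpha_*$ and
$\epsilon_*$. Theorem~\ref{thm:main} gives $\alpha_*\ge a\delta$ for
every $a<c_*$ and all large $H$. This proves
Theorem~\ref{thm:threshold}.

For $H\ge H_0$, the first assertion of the corollary follows from
Theorem~\ref{thm:main} with $a=1$. For $H<H_0$, use the signs belonging
to the larger norm bound $(1-\rho)H_0$, and enlarge $A$. Finally, if
$2\le n\le k_H$, the polynomial in Theorem~\ref{thm:upper} has degree
less than $n$. Hence every threshold exceeds $k_H$.
\end{proof}

\section{Further consequences}\label{sec:consequences}

\subsection{Exact interpolation with surplus degree}

Define
\[
 K(n,r)=\inf_x\ \sup_{y\in[-1,1]^n}\
 \inf\{\snorm{P}:\deg P\le n+r,\ P(x_i)=y_i\text{ for all }i\},
\]
where $x$ runs over configurations of $n$ distinct nodes.

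\begin{corollary}\label{cor:Knr}
If $r\to\infty$ and $n/r\to\infty$, then
\[
 K(n,r)=\frac2\pi\Bigl(\log\frac nr+\gamma+\log\frac8\pi\Bigr)+o(1).
\]
\end{corollary}

\begin{proof}
For the upper bound, use Proposition~\ref{prop:cardinal} with the least
even $k\ge n/r$. For the lower bound, fix $a<c_*$ and take $\rho=0$ and
$C=\frac2\pi\log(an/r)$. Then $a\delta n=r$, and both $H$ and $\delta n$
tend to infinity. Theorem~\ref{thm:main} eventually gives $K(n,r)\ge C$.
Now let $a\to c_*$.
\end{proof}

The upper bound comes from a linear operator. In this range, therefore,
neither other nodes nor nonlinear methods improve on it by more than
$o(1)$. The constant $8/\pi$ differs from V\'ertesi's $4/\pi$ for
Lagrange interpolation.

\subsection{Bernstein spaces near the critical density}

For a uniformly separated set $\Lambda\subset\R$, let
\[
 D^+(\Lambda)=\lim_{R\to\infty}\ \sup_{t\in\R}\frac{\#(\Lambda\cap[t,t+R])}R .
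\]
Let $\Ki(\Lambda,\B_\sigma)$ be the infimum of the numbers $C$ such that
all data of modulus at most one on $\Lambda$ have an interpolant in
$\B_\sigma$ bounded by $C$. Olevskii and Ulanovskii \cite{OU} proved that
this constant grows at least logarithmically as the density approaches
the critical value $\sigma/\pi$. We can now identify its infimum up to
$o(1)$.

\begin{corollary}\label{cor:Beurling}
As $\alpha\downarrow0$,
\[
 \inf\bigl\{\Ki(\Lambda,\B_{\pi(1+\alpha)}):D^+(\Lambda)\ge1\bigr\}
 =\frac2\pi\Bigl(\log\frac1\alpha+\gamma+\log\frac8\pi\Bigr)+o(1),
\]
and $\Lambda=\Z$ attains this value up to $o(1)$.
\end{corollary}

\begin{proof}
The upper bound for $\Z$ follows from Proposition~\ref{prop:cardinal}.
For the lower bound, fix $0<a'<a<c_*$. Suppose that $\alpha$ is small,
$D^+(\Lambda)\ge1$, and
\[
 \Ki(\Lambda,\B_{\pi(1+\alpha)})<C:=\frac2\pi\log\frac{a'}\alpha .
\]
Choose $\alpha'\in(\alpha,a\alpha/a')$. Put
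$H=\frac2\pi\log(a/\alpha')>C$ and $\rho=1-C/H$, so that
$a\delta=\alpha'$. Fix $0<\sigma<\pi(\alpha'-\alpha)$.

Let $R\to\infty$. After a translation depending on $R$, the interval
$[0,R]$ contains $n\ge(1-o(1))R$ points $\lambda_i$ of $\Lambda$. Give
the nodes $\cos(\pi\lambda_i/R)$ the signs $y_i$ of
Theorem~\ref{thm:main}. Choose $f\in\B_{\pi(1+\alpha)}$ with $|f|\le C$
on $\R$ and $f(\lambda_i)=y_i$. With
$\chi=\mathbf 1_{[0,R]}*\phi_\sigma$, put
\[
 F(t)=\sum_{j\in\Z}\bigl((f\chi)(2jR+t)+(f\chi)(2jR-t)\bigr).
\]
The translates and reflections of $\chi$ in this sum add up to one, so
$|F|\le C$. The function $F$ is a polynomial in $\cos(\pi t/R)$. For
large $R$, its degree is at most $(1+\alpha+\sigma/\pi)R\le(1+\alpha')n$.
By \eqref{eq:tail}, $|F-f|\le2C(1-\chi)\le\rho$ on $[0,R]$, except within
a fixed distance of the endpoints. The number of errors thus stays
bounded as $n\to\infty$, contrary to Theorem~\ref{thm:main}. Letting
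$a'\to c_*$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Measure the degree surplus and the error proportion in units of
$\delta=e^{-\pi H/2}$. By \eqref{eq:line}, the admissible pairs $(a,b)$
lie asymptotically in the triangle $a+b\le c_*$. By
Theorem~\ref{thm:main}, they reach a positive height, independent of $H$,
above every point $a<c_*$ of its base. Thus the extent of the region in
the degree direction is known exactly.

We have not determined the upper boundary of the region. The value of $b$
supplied by the proof is very small when $a$ is near $c_*$, because
\eqref{eq:J} forces $J$ to be large. On the diagonal we have
\[
 0<\liminf_{H\to\infty}e^{\pi H/2}\epsilon_*(C,\rho)
 \le\limsup_{H\to\infty}e^{\pi H/2}\epsilon_*(C,\rho)\le\frac{4e^\gamma}\pi ,
\]
and we do not know whether the limit exists.

What remains is the effect of choosing the exceptional set after the
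signs. If that set must be declared first, Theorem~\ref{thm:main} can be
applied to the other nodes. The whole open triangle is then attained, and
the diagonal parameter is $(4e^\gamma/\pi+o(1))e^{-\pi H/2}$.

\appendix

\section{The estimate for perturbed progressions}\label{app:grid}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
We rescale so that $k=1$ and $d=s$. Dividing the resulting $\psi$ by $k$
recovers the general case. The function $\Omega$ is now even and
$2s$-periodic. It has one zero $z_j$ in each interval $(j,j+1)$,
$j\in\Z$, and no other zeros. Up to a constant, it is the symmetric
product over these zeros. Put $W(x)=|\Omega(x+i)|$, so that
$W\ge|\Omega|$ on $\R$.

\smallskip\noindent\emph{Step 1: moderate growth.}
For real $x,x'$, let $\varphi(z)=\log(|x+i-z|/|x'+i-z|)$. Then
$\log(W(x)/W(x'))=\sum_j\varphi(z_j)$. If $z_j$ is replaced by $j+1/2$,
the sum becomes $\log|\cos\pi(x+i)/\cos\pi(x'+i)|=O(1)$. This replacement
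changes the sum by at most the total variation of $\varphi$. For
$x\ne x'$, the function $\varphi$ vanishes at infinity, has at most two
critical points, and satisfies $|\varphi|\le\log(1+|x-x'|)$. Hence
\begin{equation}\label{eq:moderate}
 W(x)=O\bigl((1+|x-x'|)^4\bigr)W(x').
\end{equation}

\smallskip\noindent\emph{Step 2: comparison with a sine.}
Let $J\le j<s-J$, and write $z_{j+l}-z_j=l+\varepsilon_l$. Then
$|\varepsilon_l|\le1/J$ for $|l|\le J$, and $|\varepsilon_l|<1$ for all
$l$. We have
\[
 \Omega(z_j+z)=\Omega'(z_j)\,z\prod_{l\ne0}\Bigl(1-\frac z{l+\varepsilon_l}\Bigr).
\]
Suppose that $|z|\le J/2$, and that either $\operatorname{Im}z=1$ or
$z\in[-\frac12,\frac12]$. The derivative of $\log|1-z/l|$ in the real
variable $l$ has modulus at most $|z|/(|l|\,|l-z|)$. The suprema of
$1/(|l|\,|l-z|)$ over the segments from $l$ to $l+\varepsilon_l$ have sum
$O(1)$ over $0<|l|\le J$, by the Cauchy--Schwarz inequality. Their sum
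over $|l|>J$ is $O(1/J)$. Therefore
\begin{equation}\label{eq:sine}
 \frac{|\Omega(z_j+z)|}{|\Omega'(z_j)|}
 =\frac{|\sin\pi z|}\pi\Bigl(1+O\Bigl(\frac{|z|}J\Bigr)\Bigr).
\end{equation}
Using \eqref{eq:moderate} when $|x+i|>J/2$, we get, for all real $x$,
\begin{equation}\label{eq:envelope}
 \frac{W(z_j+x)}{|\Omega'(z_j)|}
 =\frac{|\sin\pi(x+i)|}\pi+O\Bigl(\frac{(1+|x|)^5}J\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: smoothing.}
Let $c$ be the mean of the $1$-periodic function $|\sin\pi(x+i)|/\pi$.
Put $\sigma=\pi\eta/4$ and $\psi=c^{-1}W*\phi_\sigma$. This function is
positive, even and $2s$-periodic, with spectrum in $[-\sigma,\sigma]$. It
is therefore a cosine polynomial of degree at most $\eta s/4$. By
\eqref{eq:moderate}, $\psi\ge c_1W\ge c_1|\Omega|$, which proves (i).

Since $\sigma<2\pi$, convolution with $\phi_\sigma$ replaces a
$1$-periodic function by its mean. Convolving \eqref{eq:envelope} with
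$\phi_\sigma$ and with $\phi_\sigma'$ gives, for $|x|\le1/2$,
\[
 \frac{\psi(z_j+x)}{|\Omega'(z_j)|}=1+O(1/J),\qquad
 \frac{\psi'(z_j+x)}{|\Omega'(z_j)|}=O(1/J).
\]
Thus $w_j=1+O(1/J)$. By \eqref{eq:sine},
\[
 \Gamma(z_j+x)=\frac\pi{|\sin\pi x|}\Bigl(w_j+O\Bigl(\frac{|x|}J\Bigr)\Bigr),
\]
which proves (ii).
\end{proof}

\section{The norm of the cardinal series}\label{app:cardinal}

\begin{proof}[Proof of Proposition~\ref{prop:cardinal}]
For $|y_j|\le1$, the series
\[
 F(t)=\sum_{j\in\Z}y_j\,
 \frac{k\sin\pi(t-j)\,\sin(\pi(t-j)/k)}{\pi^2(t-j)^2}
\]
defines a function in $\B_{\pi(1+1/k)}$ with $F(j)=y_j$. Group the
indices modulo $k$ and use
$\sum_{l\in\Z}(x+lk)^{-2}=(\pi/k)^2\csc^2(\pi x/k)$. This gives
\[
 |F(t)|\le\frac{|\sin\pi t|}k\sum_{j=0}^{k-1}\Bigl|\csc\frac{\pi(t-j)}k\Bigr| .
\]
The right side is $1$-periodic, so let $0<t<1$. With
$\xi=\pi(t-\frac12)/k$ and $\varphi_j=\pi(j+\frac12)/k$, it equals
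\[
 \frac{\cos k\xi}k\sum_{j=0}^{k/2-1}
 \bigl(\csc(\varphi_j+\xi)+\csc(\varphi_j-\xi)\bigr)
 =\frac2k\sum_{j=0}^{k/2-1}\csc\varphi_j\,
 \frac{\cos\xi\,\cos k\xi}{1-\sin^2\xi/\sin^2\varphi_j}.
\]
Since $k$ is even,
$\cos k\xi=\prod_{j=0}^{k/2-1}(1-\sin^2\xi/\sin^2\varphi_j)$, and every
factor lies in $(0,1]$. Each fraction in the last sum is therefore at
most one, and $|F|\le W_k$.

For data on $x^{(n)}$, extend $y_0,\dots,y_{n-1}$ to an even sequence of
period $2(n-1)$. Then $F$ is even and has the same period. Hence
$F(t)=P(\cos(\pi t/(n-1)))$ for a polynomial $P$ with
$\deg P\le(1+1/k)(n-1)$.
\end{proof}

\end{document}
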